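# A short proof of the volume bound for singular strata in the two-phase problem for harmonic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCurdy proved that, in the two-phase problem for harmonic measure with Hölder data, the $R$-neighbourhood of the $k$-th quantitative stratum has volume at most $CR^{n-k}$. We give a short, elementary proof. At each boundary point, the degree of the largest spherical harmonic is monotone across small dyadic scales. This sorts the stratum into boundedly many pieces, and on each piece a generic linear map to $\mathbb R^k$ has bounded multiplicity at resolution $R$. The proof uses no frequency function, cone splitting, Reifenberg theorem or inductive covering of the stratum. It also applies to Dini data.

## 1. Introduction

### Setting

Let $n\ge3$ and write $B_s=B_s(0)$. Let $\Omega^+\subset\mathbb R^n$ and $\Omega^-=\mathbb R^n\setminus\overline{\Omega^+}$ be unbounded domains with common boundary $\Sigma$. We assume that both are NTA in the sense of Jerison and Kenig [JK], at all scales, with constant at most $M_0$. The definition is recalled in the Appendix.

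Let $u^\pm$ be Green functions with pole at infinity. Thus $u^\pm$ is continuous on $\mathbb R^n$, positive and harmonic in $\Omega^\pm$, and zero elsewhere. The harmonic measures are $\omega^\pm=\Delta u^\pm$.

Fix $\Gamma>0$ and numbers $\delta_j\ge 0$ with $\sum_{j\ge0}\delta_j<\infty$. We call $v=u^+-u^-$ *admissible* if $\omega^-=h\,\omega^+$, where for $x,y\in\Sigma\cap B_2$
$$
|\log h(x)|\le\Gamma,\qquad |\log h(x)-\log h(y)|\le\delta_j\quad\text{whenever }|x-y|\le2^{-j}. \tag{1}
$$
We call $n,M_0,\Gamma,(\delta_j)$ *the data*. Every function in McCurdy's class $\mathcal A(\Lambda,\alpha,M_0)$ with $\|\ln h\|_\alpha\le\Gamma$ is admissible, with $\delta_j=\Gamma2^{-\alpha j}$.

Let $\|f\|$ be the $L^2$ norm of $f$ on $\partial B_1$ with respect to normalized surface measure, and put $[f]=f/\|f\|$. For $x\in\Sigma$ and $s>0$, put $T_{x,s}v=[v(x+s\,\cdot)]$. For $c>0$, let $\Phi_c(t)=ct$ if $t\ge0$ and $\Phi_c(t)=t$ if $t\le0$.

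Following [Mc], a function is *$\ell$-symmetric* if it equals $\Phi_c\circ L$ for some $c>0$ and some homogeneous harmonic polynomial $L$, and it is invariant under translation by an $\ell$-dimensional subspace. We say that $v$ is *$(\ell,\epsilon,s,x)$-symmetric* if some $\ell$-symmetric $\psi$ with $\|\psi\|=1$ satisfies
$$
\frac1{|B_1|}\int_{B_1}|T_{x,s}v-\psi|^2<\epsilon .
$$
The quantitative strata are
$$
\mathcal S^k_{\epsilon,r}(v)=\{x\in\Sigma:\ v\text{ is not }(k+1,\epsilon,s,x)\text{-symmetric for any }s\in[r,\tfrac12]\}.
$$
In [Mc] the condition is imposed for all $s\ge r$, which can only make the set smaller.

**Theorem.** *Let $\epsilon>0$ and $0\le k\le n-2$. There is a constant $C$, depending only on the data and $\epsilon$, such that for every admissible $v$ and all $0<r\le R\le1$,*
$$
\operatorname{Vol}\Big(B_R\big(\mathcal S^k_{\epsilon,r}(v)\cap B_{1/4}\big)\Big)\le CR^{n-k}.
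$$

This contains McCurdy's main theorem [Mc, Theorem 2.15].

### Previous work

Kenig and Toro [KT] showed that blow-ups in this problem are harmonic polynomials. Badger, Engelstein and Toro [BET1] showed that the singular set has Minkowski dimension at most $n-3$. For Hölder data, Engelstein [E] proved almost monotonicity of Almgren's frequency and regularity at flat points, and [BET2] proved uniqueness of blow-ups.

To my knowledge, the only proof of the volume bound is McCurdy's. It establishes quantitative rigidity and cone splitting, estimates spatial derivatives of the frequency, and bounds Jones $\beta$-numbers by frequency drops. It then applies the discrete Reifenberg theorem of Naber and Valtorta [NV1] within an alternating construction of good and bad trees.

For linear elliptic equations there is a second route to sharp volume bounds, through quantitative uniqueness of tangent maps. Naber and Valtorta [NV2] introduced it for critical sets. Huang and Jiang [HJ] extended it to Hölder coefficients and to all strata, and Jiang and Wang [JW] treated critical sets for Dini coefficients. This route still needs an almost monotone frequency or doubling index, quantitative cone splitting, and an inductive covering or neck decomposition.

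### What is new

The main contribution is the proof, which has three steps.

1. At each $x\in\Sigma$, an integer called the *dominant degree* is exactly monotone across small dyadic scales. While it stays constant, the dominant spherical harmonic hardly turns. So a list of polynomials of fixed length, the *label* of $x$, describes $v$ near $x$ at all but boundedly many scales.
2. Choose a linear map $\pi:\mathbb R^n\to\mathbb R^k$ that is generic for this list. Then the stratum meets a thin cone around $x+\ker\pi$ at only boundedly many scales.
3. A set that occupies boundedly many scales around each of its points has bounded cardinality. This bounds the fibres of $\pi$.

One map $\pi$ serves all degrees at once, so no induction on frequency is needed. Beyond textbook facts, the only input is the classical doubling estimate (2), which is proved in the Appendix.

As by-products, Dini continuity of $\log h$ suffices, and neither the frequency bound $\Lambda$ nor the restriction $r<r_0$ of [Mc] is needed. As in [Mc], the constant comes from compactness and is not explicit.

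Several ingredients have precedents.

- The almost harmonic function $h(x)u^+-u^-$ is from [E], and Lemma 2 is a version of the blow-up theorem of [KT].
- The dominant degree is an analogue of the central index in Wiman–Valiron theory.
- Lemma 3(b) is a form of the quantitative uniqueness of [NV2]. Spherical harmonic projections are tracked across scales in [LS] and [JW].
- The stratification in Lemma 4 is classical; see [H].
- Sorting points by their behaviour across scales goes back to Cheeger and Naber [CN].
- The cone condition in Proposition 6 is close to the $(\theta,M)$-property of Martikainen and Orponen [MO]. Li and Naber [LN] bounded the strata of Alexandrov spaces by bounding fibres of splitting maps.

In Sections 2 and 3, $C$ denotes constants depending only on the data.

## 2. Harmonic approximation

The Carleson estimate [JK, Lemma 4.4] and Harnack's inequality give an integer $D=D(n,M_0)$ such that
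$$
\sup_{B_{2s}(x)}u^\pm\le2^D\sup_{B_s(x)}u^\pm\qquad(x\in\Sigma,\ s>0). \tag{2}
$$

A *pair* $(v,x)$ consists of an admissible $v$ and a point $x\in\Sigma\cap B_{1/4}$. Given a pair and an integer $j\ge0$, set
$$
f_j(y)=\big(h(x)u^+-u^-\big)(x+2^{-j}y),\qquad A_j=\sup_{B_1}|f_j|>0 .
$$
Then $f_{j+1}=f_j(\cdot/2)$, and $A_j\le2^DA_{j+1}$ by (2).

**Lemma 1.** *Let $g_j$ be the harmonic function in $B_1$ with boundary values $f_j$. Then $|f_j-g_j|\le C\delta_jA_j$ in $B_1$.*

*Proof.* Let $f_j^\pm$ be the positive and negative parts of $f_j$, and put $a=e^{-\delta_j}$, $b=e^{\delta_j}$. By (1),
$$
a\,\Delta f_j^+\le\Delta f_j^-\le b\,\Delta f_j^+
$$
as measures in $B_1$. So $af_j^+-f_j^-$ is superharmonic and $bf_j^+-f_j^-$ is subharmonic there. On $\partial B_1$, both differ from $g_j$ by at most $\theta=(b-a)A_j\le C\delta_jA_j$. The maximum principle gives
$$
g_j-\theta\le af_j^+-f_j^-\le f_j\le bf_j^+-f_j^-\le g_j+\theta\quad\text{in }B_1.\qquad\blacksquare
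$$

**Lemma 2.** *Let $(v_i,x_i)$ be pairs, let $j_i\to\infty$, and let $w_i=f_{j_i}/A_{j_i}$, formed from $(v_i,x_i)$. Then a subsequence of $w_i$ converges locally uniformly on $\mathbb R^n$ to a nonzero harmonic polynomial of degree at most $D$.*

*Proof.* Fix an integer $l\ge0$. For large $i$ we have $|w_i|\le A_{j_i-l}/A_{j_i}\le2^{Dl}$ on $B_{2^l}$. By Lemma 1 at index $j_i-l$, the function $w_i$ differs on this ball from a harmonic function by at most $C2^{Dl}\delta_{j_i-l}$, which tends to $0$.

Uniformly bounded harmonic functions form a normal family. So a diagonal subsequence of $w_i$ converges locally uniformly to an entire harmonic function $w$, with $\sup_{B_1}|w|=1$ and $\sup_{B_{2^l}}|w|\le2^{Dl}$ for all $l$. By Liouville's theorem, $w$ is a polynomial of degree at most $D$. $\blacksquare$

## 3. The dominant degree

Let $\mathcal H_d$ be the space of homogeneous harmonic polynomials of degree $d$. Let $\Pi_df\in\mathcal H_d$ be the orthogonal projection of $f|_{\partial B_1}$. If $g$ is harmonic in $B_1$ and continuous on $\overline{B_1}$, its expansion in spherical harmonics gives
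$$
\Pi_d\big(g(t\,\cdot)\big)=t^d\,\Pi_dg\qquad(0<t\le1). \tag{3}
$$
For a harmonic polynomial this holds for all $t>0$.

Given a pair, put
$$
m_j=\max_{0\le d\le D}\|\Pi_df_j\| .
$$
The *dominant degree* $d_j$ is the least $d$ attaining this maximum.

**Lemma 3.** *There is an integer $J\ge0$, depending only on the data, such that the following hold for every pair.*

*(a) For $j\ge J$ we have $m_j>0$ and $d_{j+1}\le d_j$. Hence each set $I_d=\{j\ge J:d_j=d\}$ is an interval of integers, possibly empty or infinite.*

*(b) There are $P_d\in\mathcal H_d$ with $\|P_d\|=1$, for $0\le d\le D$, such that*
$$
\big\|[\Pi_df_j]-P_d\big\|\le C\sum_{l\ge j}\delta_l\qquad\text{for all }j\in I_d .
$$

*Proof.* There are $J$ and $C$ such that $A_j\le Cm_j$ for all pairs and all $j\ge J$. Otherwise we could find pairs and indices $j_i\to\infty$ with $m_{j_i}/A_{j_i}\to0$. The limit $w$ given by Lemma 2 would then have $\Pi_dw=0$ for all $d\le D$, so it would vanish.

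Since $f_{j+1}=f_j(\cdot/2)$, Lemma 1 and (3) applied to $g_j$ now give
$$
\|\Pi_df_{j+1}-2^{-d}\Pi_df_j\|\le\tau_jm_j\qquad(j\ge J,\ 0\le d\le D), \tag{4}
$$
where $\tau_j=C\delta_j$. Increase $J$ so that $\tau_j<2^{-D-2}$ for all $j\ge J$.

(a) Let $d=d_j$ and $d<d'\le D$. By (4),
$$
\|\Pi_{d'}f_{j+1}\|\le(2^{-d-1}+\tau_j)m_j<(2^{-d}-\tau_j)m_j\le\|\Pi_df_{j+1}\| .
$$
So $d_{j+1}\le d$.

(b) Nonzero vectors satisfy $\|[p]-[q]\|\le2\|p-q\|/\|q\|$. If $j,j+1\in I_d$, take $p=\Pi_df_{j+1}$ and $q=2^{-d}\Pi_df_j$, so that $\|q\|=2^{-d}m_j$. Then (4) gives
$$
\big\|[\Pi_df_{j+1}]-[\Pi_df_j]\big\|\le2^{D+1}\tau_j .
$$
These bounds are summable. Let $P_d$ be the last term of the sequence $([\Pi_df_j])_{j\in I_d}$, or its limit if $I_d$ is infinite. If $I_d$ is empty, take any unit vector of $\mathcal H_d$. $\blacksquare$

We call $(P_0,\dots,P_D)$ the *label* of the pair. Labels lie in the product $\mathcal P$ of the unit spheres of $\mathcal H_0,\dots,\mathcal H_D$. With the metric $\max_d\|P_d-P_d'\|$, the space $\mathcal P$ is compact.

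## 4. Two elementary lemmas

For a nonzero polynomial $P$ and a point $z$, let $L_zP$ be the nonzero homogeneous part of $P(z+\cdot)$ of lowest degree. If that degree is $\nu$, then $t^{-\nu}P(z+t\,\cdot)\to L_zP$ locally uniformly as $t\to0$. If $P$ is harmonic, so is $L_zP$.

**Lemma 4.** *Let $P$ be a nonzero homogeneous polynomial and let $0\le k\le n-1$. Almost every linear map $\pi:\mathbb R^n\to\mathbb R^k$ has the following property: if $z\ne0$, $\pi z=0$ and $P(z)=0$, then $L_zP$ is invariant under translation by a $(k+1)$-dimensional subspace. For $k=0$, this means that the zero map has the property.*

*Proof.* Call a zero $z\neq0$ of $P$ *bad* if $L_zP$ has no such invariance. Let $z$ be bad and let $\nu=\deg L_zP\ge1$. The derivatives $\partial^\beta P$ with $|\beta|=\nu-1$ vanish at $z$, and for $\xi\in\mathbb R^n$,
$$
\partial^\beta(\partial_\xi L_zP)=\xi\cdot\nabla\partial^\beta P(z).
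$$
Since $\partial_\xi L_zP$ is homogeneous of degree $\nu-1$, it vanishes identically when $\xi$ is orthogonal to all these gradients. As $z$ is bad, the gradients span a space of dimension at least $n-k$.

Hence the bad points are covered by the finitely many sets
$$
W=\{q_1=\dots=q_{n-k}=0,\ \ \nabla q_1,\dots,\nabla q_{n-k}\text{ linearly independent}\},
$$
where each $q_i$ is $P$ or one of its partial derivatives of some order. Each nonempty $W$ is a smooth $k$-dimensional submanifold. It is invariant under dilations, because the $q_i$ are homogeneous.

If $k=0$, this forces $W\subset\{0\}$, so there are no bad points. If $k\ge1$, then $W\cap\partial B_1$ is a manifold of dimension $k-1$. So
$$
\{(z,\pi):z\in W\cap\partial B_1,\ \pi z=0\}
$$
is a manifold of dimension $(k-1)+k(n-1)=kn-1$. Its image under $(z,\pi)\mapsto\pi$ has measure zero in $\mathbb R^{kn}$. Every $\pi$ outside these finitely many images has the property. $\blacksquare$

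For a point $x$ and a set $Y$ in $\mathbb R^n$, the *scales of $Y$ seen from $x$* are
$$
\operatorname{Sc}(x,Y)=\{j\in\mathbb Z:\ 2^{-j-1}<|y-x|\le2^{-j}\text{ for some }y\in Y\}.
$$

**Lemma 5.** *If $X\subset\mathbb R^n$ is finite and $\#\operatorname{Sc}(x,X)\le N$ for every $x\in X$, then $\#X\le(4n)^{nN}$.*

*Proof.* We use induction on $N$. The claim is trivial if $\#X\le1$, which covers $N=0$. Otherwise let $\rho=\operatorname{diam}X>0$. By subdividing a cube of side $\rho$, split $X$ into at most $(4n)^n$ pieces of diameter at most $\rho/4$.

Every $x\in X$ is at distance at least $\rho/2$ from some point of $X$. The corresponding scale does not occur within the piece containing $x$. So each piece satisfies the hypothesis with $N-1$ in place of $N$. $\blacksquare$

## 5. Proof of the Theorem

Fix the data, $k$ and $\epsilon$.

**Proposition 6.** *For every $\mathbf P\in\mathcal P$ there are a linear map $\pi:\mathbb R^n\to\mathbb R^k$ and an integer $N\ge1$ with the following property. If the label of a pair $(v,x)$ is within $1/N$ of $\mathbf P$, and $r>0$, then the set*
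$$
Y=\Big\{y\in\mathcal S^k_{\epsilon,r}(v):\ r\le|y-x|\le1,\ \ |\pi(y-x)|\le\frac{|y-x|}N\Big\}
$$
*satisfies $\#\operatorname{Sc}(x,Y)\le N$.*

*Proof.* Write $\mathbf P=(P_0,\dots,P_D)$. Choose $\pi$ having the property in Lemma 4 for each of $P_0,\dots,P_D$. Suppose that no $N$ works. For each $N=i$, take a counterexample $(v_i,x_i)$, $r_i$, $Y_i$. Let $I^i_d$ be the intervals of Lemma 3 for $(v_i,x_i)$. We pass to subsequences without relabelling.

*Step 1: choice of scale.* The set $K_i=\operatorname{Sc}(x_i,Y_i)$ has more than $i$ elements, and each $j\in K_i$ satisfies $j\ge0$ and $2^{-j}\ge r_i$. All but at most $J$ of them lie in $I^i_0\cup\dots\cup I^i_D$. So along a subsequence there is a fixed $d$ with $\#(K_i\cap I_d^i)\to\infty$.

Let $j_i$ be a median element of the finite set $K_i\cap I^i_d$, and put $s_i=2^{-j_i}$. The number of elements on each side of $j_i$ tends to infinity. Hence
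$$
s_i\to0\qquad\text{and}\qquad r_i/s_i\to0. \tag{5}
$$
Since $I_d^i$ is an interval, we also have
$$
j_i+l\in I_d^i\qquad\text{for each fixed }l\in\mathbb Z\text{ and all large }i. \tag{6}
$$

*Step 2: the limit at this scale is a multiple of $P_d$.* By Lemma 2 we may assume that $w_i=f_{j_i}/A_{j_i}$ converges locally uniformly to a nonzero harmonic polynomial $w$ of degree at most $D$. We have $f_{j_i+l}/A_{j_i}=w_i(2^{-l}\cdot)$. So (6) and (3) give, in the limit,
$$
2^{-ld'}\|\Pi_{d'}w\|\le2^{-ld}\|\Pi_dw\|\qquad(l\in\mathbb Z,\ 0\le d'\le D).
$$
Letting $l\to\pm\infty$ shows that $\Pi_{d'}w=0$ for $d'\ne d$. Thus $w\in\mathcal H_d$. The labels of $(v_i,x_i)$ converge to $\mathbf P$, so Lemma 3(b) gives
$$
[w]=\lim_{i\to\infty}[\Pi_dw_i]=P_d .
$$

*Step 3: a point of $Y_i$ is too symmetric.* Since $j_i\in K_i$, there is $y_i\in Y_i$ such that $z_i=(y_i-x_i)/s_i$ satisfies $\frac12<|z_i|\le1$. We may assume that $z_i\to z\ne0$. From $|\pi z_i|\le1/i$ and $w_i(z_i)=0$ we get $\pi z=0$ and $w(z)=0$. By the choice of $\pi$, the homogeneous harmonic polynomial $L=L_zw$ is invariant under translation by a $(k+1)$-dimensional subspace.

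By (1) we may assume that $c_i=1/h_i(x_i)$ converges to some $c>0$. For every $t>0$,
$$
v_i(y_i+ts_i\,\cdot)=A_{j_i}\,\Phi_{c_i}\circ w_i(z_i+t\,\cdot).
$$
Since $\Phi_c$ commutes with multiplication by positive numbers, it follows that
$$
\lim_{t\to0}\ \lim_{i\to\infty}T_{y_i,ts_i}v_i=\lim_{t\to0}\,\big[\Phi_c\circ w(z+t\,\cdot)\big]=[\Phi_c\circ L],
$$
with each limit uniform on $\overline{B_1}$. The normalizations cause no difficulty, because a nonzero harmonic polynomial cannot vanish on a sphere.

The function $[\Phi_c\circ L]$ is $(k+1)$-symmetric and has norm $1$. So for a small fixed $t$ and all large $i$, the function $v_i$ is $(k+1,\epsilon,ts_i,y_i)$-symmetric. By (5), $r_i\le ts_i\le\frac12$ for large $i$. This contradicts $y_i\in\mathcal S^k_{\epsilon,r_i}(v_i)$. $\blacksquare$

**Proof of the Theorem.** Proposition 6 assigns to each $\mathbf P\in\mathcal P$ an open ball of radius $1/N$ about $\mathbf P$. Fix finitely many of these balls that cover $\mathcal P$. This cover, with its maps $\pi$ and integers $N$, depends only on the data, $k$ and $\epsilon$. So do the constants $C$ below.

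Let $E$ be a maximal subset of $\mathcal S^k_{\epsilon,r}(v)\cap B_{1/4}$ whose points are at mutual distance at least $R$. It is finite. Fix one ball of the cover, with its $\pi$ and $N$. Let $E'$ be the set of $x\in E$ for which the label of $(v,x)$ lies in that ball.

Cover $\pi(B_{1/4})\subset\mathbb R^k$ by at most $CR^{-k}$ sets of diameter at most $R/N$. Let $U$ be one of them and put $X=E'\cap\pi^{-1}(U)$. Distinct points $x,y\in X$ satisfy
$$
r\le R\le|y-x|\le1\qquad\text{and}\qquad|\pi(y-x)|\le\frac RN\le\frac{|y-x|}N .
$$
By Proposition 6, $\#\operatorname{Sc}(x,X)\le N$ for every $x\in X$. By Lemma 5, $\#X\le(4n)^{nN}$.

Summing over the sets $U$ and the balls of the cover gives $\#E\le CR^{-k}$. By maximality of $E$, the balls $B_{2R}(x)$ with $x\in E$ cover $B_R(\mathcal S^k_{\epsilon,r}(v)\cap B_{1/4})$. The volume of this set is therefore at most $CR^{n-k}$. $\blacksquare$

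## 6. The singular set

This section is not needed for the Theorem. It shows that the same argument gives McCurdy's bound for the whole singular set [Mc, Corollary 2.17], for which he uses a separate $\epsilon$-regularity lemma.

For a fixed pair, $d_j$ is eventually equal to some $d(x)$. The argument of Step 2 shows that $[f_j]\to P_{d(x)}$, and $d(x)\ge1$ because $f_j(0)=0$. The singular set in $B_{1/4}$ consists of the points where this blow-up is not linear:
$$
Z=\{x\in\Sigma\cap B_{1/4}:d(x)\ge2\}.
$$

**Corollary.** *For $0<R\le1$ we have $\operatorname{Vol}(B_R(Z))\le CR^3$, where $C$ depends only on the data.*

*Proof.* Repeat Section 5 with $k=n-3$, $r=R$, and $Z$ in place of the stratum. Only the contradiction in Step 3 changes.

Since $h_i(y_i)/h_i(x_i)\to1$, we can choose integers $l_i\to\infty$ so slowly that the functions $\tilde w_i=f_{j_i+l_i}/A_{j_i+l_i}$, now formed from $(v_i,y_i)$, converge locally uniformly to a positive multiple of $L$. Their dominant degrees are at least $d(y_i)\ge2$ by Lemma 3(a). Hence $\nu=\deg L\ge2$. As $L$ depends on only two variables, it is a multiple of $\rho^\nu\cos\nu\varphi$ in suitable polar coordinates. So $\{L>0\}$ is disconnected.

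On the other hand, take two points of $\{L>0\}$. For large $i$, fixed balls about them lie in $\{\tilde w_i>0\}$, so they are joined there by Harnack chains of bounded length. By Harnack's inequality, this gives paths joining them, inside a fixed ball, on which $\tilde w_i$ has a positive lower bound independent of $i$. For large $i$, $L$ is then positive on such a path. So $\{L>0\}$ is connected, a contradiction. $\blacksquare$

## Appendix: the doubling estimate

For completeness we give the standard proof of (2). The NTA condition provides two properties.

- *Corkscrews.* For $x\in\Sigma$ and $s>0$, each of $\Omega^\pm$ contains a ball of radius $s/M_0$ centred in $B_s(x)$.
- *Harnack chains.* Suppose two points of $\Omega^\pm$ are at distance at least $\rho$ from $\Sigma$ and at most $2^l\rho$ from each other, with $l\ge1$. Then they are joined by a chain of at most $M_0l$ consecutively intersecting balls in $\Omega^\pm$. Each ball has radius comparable to its distance from $\Sigma$, with constants depending on $M_0$.

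By symmetry and scaling, take $u=u^+$, $x=0$ and $s=1$. Normalize $u$ to equal $1$ at the centre of a corkscrew ball, so that $\sup_{B_1}u\ge1$. Put $\rho(y)=\operatorname{dist}(y,\Sigma)$. Harnack's inequality along chains gives
$$
u(y)\le C\rho(y)^{-\mu}\qquad(y\in\Omega^+\cap B_3),
$$
where $C,\mu>0$ depend only on $n$ and $M_0$.

For $y\in\Omega^+$, the ball $B_{3\rho(y)}(y)$ contains a ball of radius $\rho(y)/M_0$ on which $u=0$. Since $u$ is subharmonic, there is a point $y'$ with
$$
|y'-y|\le3\rho(y),\qquad u(y')\ge\lambda u(y),\qquad\text{where }\lambda=\big(1-(3M_0)^{-n}\big)^{-1}>1 .
$$

Start from $y_0\in B_2$ with $u(y_0)=H>0$ and iterate. Then $u(y_p)\ge\lambda^pH$, and as long as $y_p\in B_3$,
$$
|y_{p+1}-y_p|\le3\big(C\lambda^{-p}/H\big)^{1/\mu}.
$$
If $H$ exceeds a constant $H_0(n,M_0)$, these bounds sum to less than $1$. All the $y_p$ then stay in $B_3$ while $u(y_p)\to\infty$, which contradicts continuity. Hence $\sup_{B_2}u\le H_0\le H_0\sup_{B_1}u$. $\blacksquare$
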